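\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Hessenberg spaces whose Hessenberg varieties are all reduced}
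\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Escobar, Precup and Shareshian proved that for $n\geq 3$ the Hessenberg space of codimension one in $\mathfrak{gl}_n(\C)$ yields a reduced scheme for every matrix. We find all Hessenberg spaces with this property, in every Lie type. For a simply laced group with Coxeter number $h$, they are those containing all root spaces of height at least $-h/2$. We show in addition that every Hessenberg variety attached to a space with this property (1) degenerates flatly to a reduced union of Schubert varieties, and (2) has normal, Cohen--Macaulay irreducible components. The main tool is a Frobenius splitting of the universal family, built from the Steinberg line bundle, which can be transferred to every fiber although the family is not flat.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected simple algebraic group over $\C$ with Borel subgroup $B$, let $\g$ and $\fb$ be their Lie algebras, and write $g\cdot\x$ for the adjoint action. A \textit{Hessenberg space} is a $B$-stable subspace $H\subseteq\g$ that contains $\fb$. Following De Mari, Procesi and Shayman \cite{DPS}, one attaches to $H$ and to $\x\in\g$ the \textit{Hessenberg variety}
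$$
\B(\x,H):=\{gB\in\B \mid g^{-1}\cdot\x\in H\},\qquad \B:=G/B .
$$
Its defining equations make $\B(\x,H)$ a closed subscheme of $\B$, which need not be reduced. In type A one may work with $GL_n(\C)$. The Hessenberg spaces $H(\m)$ are then indexed by weakly increasing sequences $\m$ with $i\leq \m(i)\leq n$, and $\B(\x,H(\m))$ consists of the flags $V_\bullet$ with $\x V_i\subseteq V_{\m(i)}$ for all $i$.

In \cite{EPS}, Escobar, Precup and Shareshian study the case $\m=(n-1,n,\ldots,n)$, in which $H(\m)$ has codimension one. They compute the Poincar\'e polynomial, decide irreducibility, and prove that when $n\geq3$ the scheme $\B(\x,H(\m))$ is reduced for \textit{every} $\x$ \cite[Theorem 6]{EPS}. Abreu, Nigro and Ram have since given a formula for the Poincar\'e polynomial for all $\m$ in \cite{ANR}. Our purpose is to find the exact range of the reducedness theorem, in any codimension and any Lie type.

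Let $\Phi^+\subseteq\Phi$ be the positive roots and the roots of $G$. Call $I\subseteq\Phi^+$ an \textit{ideal} if it is closed upward in the usual order on roots. The Hessenberg spaces are the spaces
$$
H_I:=\fb\oplus\bigoplus_{\beta\in\Phi^+\setminus I}\g_{-\beta}
$$
with $I$ an ideal, and $H_I$ has codimension $|I|$. The long roots form a root system $\Phi_\ell$, with $\Phi_\ell=\Phi$ in the simply laced case. Let $\hgt_\ell$ be the height function of its positive system $\Phi_\ell\cap\Phi^+$, and let $h_\ell$ be the common Coxeter number of its irreducible components. We set
$$
I_*:=\{\beta\in\Phi_\ell\cap\Phi^+\mid \hgt_\ell(\beta)>h_\ell/2\}.
$$
In the notation of \cite{Bourbaki}, with $\theta$ the highest root, this set is as follows.
$$
\begin{array}{l|l}
\text{type} & I_*\\ \hline
A_{n-1} & \ep_i-\ep_j \text{ with } j-i>n/2\\
B_n,\ D_n & \ep_i+\ep_j \text{ with } i<j \text{ and } i+j\leq n\\
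C_n & \text{empty}\\
E_6,\ E_7,\ E_8 & \text{the } 8,\ 14,\ 28 \text{ roots of height greater than } 6,\ 9,\ 15\\
F_4 & \theta,\ \theta-\alpha_1\\
G_2 & \theta
\end{array}
$$

\begin{THM}\label{main}
The scheme $\B(\x,H_I)$ is reduced for every $\x\in\g$ if and only if $I\subseteq I_*$.
\end{THM}

Sufficiency is proved in Section~\ref{degen.sec} and necessity in Section~\ref{necessity.sec}. In type A the theorem reads as follows.

\begin{COR}\label{typeA}
The scheme $\B(\x,H(\m))$ is reduced for every $\x\in\mathfrak{gl}_n(\C)$ if and only if
$$
\m(i)\geq\min\{n,\ i+\lfloor n/2\rfloor\}\quad\text{for all } i.
$$
\end{COR}

For $\m=(n-1,n,\ldots,n)$ the inequality says $n\geq3$, which is the hypothesis in \cite{EPS}. In general it allows spaces $H(\m)$ of codimension up to about $n^2/8$. Theorem~\ref{main} also shows that the codimension one statement holds in every type except $C_n$, where $A_1=C_1$ and $B_2=C_2$.

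Other reducedness theorems restrict the element $\x$. When $I$ contains no simple root, $\B(\x,H_I)$ is reduced for regular $\x$. This was shown by Abe, DeDieu, Galetto and Harada in \cite{ADGH} for regular nilpotent matrices, and by Abe, Fujita and Zeng in \cite{AFZ} in general. Insko and Precup treat semisimple matrices for $\m=(2,3,\ldots,n,n)$ in \cite{IP}, and Goldin and Precup treat matrices in the minimal sheet in \cite{GP1,GP2}. In the other direction, Gagnon, Woo and Zhuang show in \cite{GWZ} that a subregular nilpotent matrix gives a nonreduced scheme for $\m=(2,3,\ldots,n,n)$ and $n\geq4$. When $I\not\subseteq I_*$ we produce one element $\x$ with $\B(\x,H_I)$ nonreduced; we do not classify all such elements.

The difficulty in allowing every $\x$ is that, beyond codimension one, $\B(\x,H_I)$ may have components of different dimensions. It is then not a local complete intersection, and embedded components must be excluded. We do this in positive characteristic. The next result is proved in Section~\ref{splitting.sec}, and its terminology is explained in Section~\ref{prelim}.

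\begin{THM}[The splitting theorem]\label{splitting}
Let $k$ be an algebraically closed field whose characteristic $p$ is sufficiently large in terms of $\Phi$. For every $\x\in\g_k$ there is a nonzero Steinberg map on $\B_k$ that is compatible with $\B_k(\x,H_I)$ for all ideals $I\subseteq I_*$. In particular, these subschemes are all compatibly split by a single Frobenius splitting of $\B_k$.
\end{THM}

Frobenius splitting was introduced by Mehta and Ramanathan in \cite{MR}. The use of the Steinberg module to produce splittings is classical, see Lauritzen and Thomsen \cite{LT} and \cite[Section 2.3]{BK}. Local patches of regular nilpotent Hessenberg varieties were split by Da Silva and Harada in \cite{DH}. Here we split the universal family over $\g$, and then show that each of its fibers inherits a splitting.

Compatibly split subschemes tend to remain reduced under degeneration, a principle developed by Knutson in \cite{Knutson}. Combining this idea with a theorem of Brion \cite{Brion}, we obtain the following in Section~\ref{degen.sec}.

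\begin{THM}\label{degen}
Let $I\subseteq I_*$ be an ideal and let $\x\in\g$. Then $\B(\x,H_I)$ degenerates flatly in $\B$ to a reduced union of Schubert varieties. The class of each irreducible component of $\B(\x,H_I)$ is a sum of distinct Schubert classes, and each component is normal and Cohen--Macaulay.
\end{THM}

For regular semisimple matrices, the statement about classes was proved by Anderson and Tymoczko in \cite{AT} in what they call the stable range. That range agrees with the one in Corollary~\ref{typeA} for even $n$, and is smaller for odd $n\geq 3$.

\section{Notation and preliminaries}\label{prelim}

This section fixes conventions, states the known results that we use, and records the combinatorics of $I_*$.

\subsection{Roots}
The simple roots $\alpha_i$ are numbered as in \cite{Bourbaki}. In the exceptional types we write a root $u=\sum u_i\alpha_i$ as the string $u_1u_2\cdots$. The inner product is scaled so that long roots have $(u,u)=2$, and we use it to identify the Cartan subalgebra with its dual. Root vectors $e_u$ are chosen with $[e_u,e_{-u}]=u^\vee$. For $S\subseteq\Phi^+$ let $\sigma(S)$ be the sum of the roots in $S$, so that $\sigma(\Phi^+)=2\rho$. We write $\kappa$ for the Killing form and $\g^{\y}$ for the centralizer of $\y$.

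A long root $\beta$ defines a grading $\g=\bigoplus_{j=-2}^2\g(j)$ in which $\g_u\subseteq\g((u,\beta))$. We have $\g(\pm2)=\g_{\pm\beta}$, and $\operatorname{ad}e_\beta$ maps $\g(-1)$ isomorphically onto $\g(1)$.

\subsection{The scheme structure}\label{scheme.sec}
The scheme $\B(\x,H_I)$ is the zero scheme of the section defined by $\x$ of the bundle $E_I:=G\times^B(\g/H_I)$. Equivalently, its preimage in $G$ is cut out by the functions $g\mapsto\kappa(\x,g\cdot e_\beta)$ with $\beta\in I$. In type A this is the structure used in \cite{EPS}. If $O$ is the adjoint orbit of $\x$, the maps $G\to\B$ and $G\to O$ are smooth and surjective. So $\B(\x,H_I)$ is reduced if and only if the scheme-theoretic intersection $O\cap H_I$ is reduced.

As $\x$ varies we obtain a section of $E_I$ on $\g\times\B$. Its zero scheme $\YY_I\cong G\times^BH_I$ is smooth of codimension $|I|$, and the fiber of $\YY_I\to\g$ over $\x$ is $\B(\x,H_I)$.

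\subsection{Steinberg maps}\label{frob.sec}
Let $\LL(\lambda)$ be the line bundle on $\B$ induced from the character $-\lambda$ of $B$. It has nonzero sections when $\lambda$ is dominant, and $\omega_\B=\LL(-2\rho)$. The bundle $E_I$ is filtered by the $\LL(\beta)$ with $\beta\in I$.

All of these objects have Chevalley forms over an algebraically closed field $k$ of large characteristic $p$. We drop the subscript $k$ when the field is clear. Let $F$ be the absolute Frobenius morphism and put $\LL:=\LL((p-1)\rho)$. We use two known facts.
\begin{itemize}
\item[(F1)] The vector bundle $F_*\LL$ on $\B$ is trivial (Andersen \cite{Andersen}, Haboush \cite{Haboush}).
\item[(F2)] For a line bundle $\mathcal M$ on a smooth variety $Y$ we have $\operatorname{Hom}(F_*\mathcal M,\OO_Y)\cong H^0(Y,\omega_Y^{1-p}\otimes\mathcal M^{-1})$. The map attached to a section is surjective wherever that section does not vanish \cite[Section 1.3]{BK}.
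\end{itemize}

Let $X$ be $\B$ or $\g\times\B$, and write $\LL$ also for its pullback to $X$. By (F1), $F_*\LL$ is a free $\OO_X$-module in both cases. A \textit{Steinberg map} on $X$ is an $\OO_X$-linear map $\varphi:F_*\LL\to\OO_X$, that is, an additive map $\LL\to\OO_X$ with $\varphi(f^ps)=f\varphi(s)$. It is \textit{compatible} with an ideal sheaf $\JJ$, or with the subscheme defined by $\JJ$, if $\varphi(\JJ\LL)\subseteq\JJ$.

\begin{lemma}\label{radical}
Let $\psi$ be a nonzero Steinberg map on $\B$. There is a Frobenius splitting of $\B$ that compatibly splits every subscheme compatible with $\psi$, and these subschemes are reduced. If $\psi$ is compatible with $\JJ$, then it is compatible with $(\JJ:\mathcal K)$ for every ideal sheaf $\mathcal K$.
\end{lemma}

\begin{proof}
By (F1), $\psi$ is given by a nonzero tuple of constants, so $\psi(\tau)=1$ for some global section $\tau$ of $\LL$. The map $f\mapsto\psi(f\tau)$ is the required splitting. If $\psi$ is compatible with $\JJ$ and $f^p\in\JJ$, then $f=\psi(f^p\tau)\in\JJ$, so $\JJ$ is radical. Finally, if $f\in(\JJ:\mathcal K)$ and $a\in\mathcal K$, then $a\psi(fs)=\psi(a^pfs)\in\JJ$ for every local section $s$ of $\LL$.
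\end{proof}

\subsection{The ideal $I_*$}
The table in the Introduction shows that $I_*$ is an ideal, that it contains no simple root, and that its roots are orthogonal to all short simple roots. The threshold $h_\ell/2$ enters through part (1) below.

\begin{lemma}\label{roots}
\begin{enumerate}
\item If distinct roots $\beta,\beta'\in I_*$ both have positive inner product with a simple root $\alpha$, then $\beta-\beta'$ is a long root.
\item The weight $\rho-\sigma(I_*)$ is dominant.
\item For each ideal $I\subsetneq I_*$ there are $\beta\in I_*\setminus I$ and a simple root $\alpha$ such that $I\cup\{\beta\}$ is an ideal, $(\beta,\alpha^\vee)=1$, and $H_I$ is stable under the minimal parabolic subgroup $P_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The root $\alpha$ is long, so $\hgt_\ell(\alpha)=1$ and $(\beta,\alpha)=(\beta',\alpha)=1$. If $(\beta,\beta')=-1$ then $\beta+\beta'$ is a long root, and if $(\beta,\beta')=0$ then $\beta+\beta'-\alpha$ is a long root. Either root would have $\hgt_\ell\geq h_\ell$, whereas the maximum of $\hgt_\ell$ is $h_\ell-1$. Hence $(\beta,\beta')=1$.

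(2) Let $\alpha$ be a long simple root. In $(\sigma(I_*),\alpha)$, the term of a root $\beta$ with $(\beta,\alpha)=-1$ cancels the term of $\beta+\alpha$. The remaining nonzero terms come from the $\beta\in I_*$ with $(\beta,\alpha)=1$ and $\beta-\alpha\notin I_*$. These roots have the same $\hgt_\ell$, so by (1) there is at most one of them. For short $\alpha$ we have $(\sigma(I_*),\alpha)=0$.

(3) Let $S$ be the set of roots in $I_*\setminus I$ at which $\hgt_\ell$ takes its largest value $t$. Choose a simple root $\alpha$ with $(\sigma(S),\alpha)>0$; it is long. By (1), exactly one $\beta\in S$ has $(\beta,\alpha)=1$, and therefore no root of $S$ has negative inner product with $\alpha$. The maximality of $t$ shows that $I\cup\{\beta\}$ is an ideal.

Suppose $\gamma\in I$ and $(\gamma,\alpha)>0$. By (1), $\gamma-\beta$ is a long root, and it is positive because $\beta\notin I$. So $\hgt_\ell(\gamma-\alpha)\geq t$, which gives $\gamma-\alpha\in I\cup S$. As $(\gamma-\alpha,\alpha)<0$, we get $\gamma-\alpha\in I$. Thus $\bigoplus_{\gamma\in I}\g_\gamma$ is $P_\alpha$-stable, and so is its orthogonal complement $H_I$.
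\end{proof}

\section{Proof of the splitting theorem}\label{splitting.sec}

Throughout this section we work over $k$ and put $X=\g\times\B$. Since $F_*\LL$ is free on $X$ and $H^0(X,\OO_X)=k[\g]$, a Steinberg map on $X$ is given by a tuple of polynomial functions on $\g$. It is surjective along $\{\x\}\times\B$ if one of these functions is nonzero at $\x$, and otherwise it is surjective at no point of $\{\x\}\times\B$.

\begin{lemma}\label{universal}
There is a Steinberg map $\varphi$ on $X$ that is compatible with $\YY_{I_*}$ and surjective along $\{0\}\times\B$.
\end{lemma}

\begin{proof}
Write $\YY=\YY_{I_*}$ and let $\JJ$ be its ideal sheaf. We first show that $H^1(X,\JJ)=0$. The Koszul complex resolves $\JJ$ by the bundles $\bigwedge^jE_{I_*}^*$ with $j\geq1$, and these are filtered by the $\LL(-\sigma(S))$ with $\emptyset\neq S\subseteq I_*$. By a lemma of Kostant \cite{Kostant}, the weight $\rho-\sigma(S)$ is regular only if $S=\Phi^+\cap w(-\Phi^+)$ for some element $w$ of the Weyl group. A nonempty set of that form contains a simple root, and $I_*$ contains none. So each $\rho-\sigma(S)$ is singular, and by Bott's theorem $\LL(-\sigma(S))$ has no cohomology in characteristic zero. There are finitely many $S$, so the same holds for large $p$. Hence $H^1(X,\JJ)=0$, and every regular function on $\YY$ extends to $X$.

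By adjunction, $\omega_\YY$ is the restriction of $\LL(\sigma(I_*)-2\rho)$. Therefore
$$
\omega_\YY^{1-p}\otimes\LL^{-1}\cong\LL\big((p-1)(\rho-\sigma(I_*))\big)\big|_\YY .
$$
By Lemma~\ref{roots}(2), this bundle has a section pulled back from a nonzero section on $\B$. By (F2) we get a map $F_*(\LL|_\YY)\to\OO_\YY$ that is surjective at some point of $\{0\}\times\B\subseteq\YY$. Its composite with $F_*\LL\to F_*(\LL|_\YY)$ is given by a tuple of regular functions on $\YY$. Extending these functions to $X$ gives a Steinberg map $\varphi$. By construction $\varphi(\JJ\LL)\subseteq\JJ$, and $\varphi$ is surjective at one point, hence at all points, of $\{0\}\times\B$.
\end{proof}

To pass to smaller ideals we use minimal parabolic subgroups, much as Brion does in \cite{Brion}.

\begin{lemma}\label{raise}
The map $\varphi$ is compatible with $\YY_I$ for every ideal $I\subseteq I_*$.
\end{lemma}

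\begin{proof}
We use descending induction on $|I|$. Given $I\subsetneq I_*$, choose $\beta$ and $\alpha$ as in Lemma~\ref{roots}(3) and put $I'=I\cup\{\beta\}$. Let $\pi:X\to\g\times G/P_\alpha$ be the natural $\mathbb P^1$-bundle. Then $\YY_I=\pi^{-1}(Z)$ for the smooth variety $Z=G\times^{P_\alpha}H_I$. Inside $\YY_I$, the subvariety $\YY_{I'}$ is the zero locus of a section of $\LL(\beta)$. This bundle has degree one on the fibers of $\pi$, so $\pi(\YY_{I'})=Z$.

Let $f$ be a function on an open set $U\subseteq\g\times G/P_\alpha$ that vanishes on $Z$, and let $s_1,\ldots,s_N$ be global sections forming a basis of $F_*\LL$. Each $\varphi(fs_i)$ is regular on $\pi^{-1}(U)$ and so is pulled back from $U$. By induction it vanishes on $\YY_{I'}$. It therefore vanishes on $\pi^{-1}(\pi(\YY_{I'}))=\YY_I$. An arbitrary local section of $\LL$ has the form $s=\sum a_i^ps_i$, so $\varphi(fs)=\sum a_i\varphi(fs_i)$ also vanishes on $\YY_I$. The functions $f$ generate the ideal sheaf of $\YY_I$, and the lemma follows.
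\end{proof}

\begin{proof}[Proof of Theorem~\ref{splitting}]
The set of $\x$ such that $\varphi$ is surjective along $\{\x\}\times\B$ is open and contains $0$. Multiplying $\x$ by a nonzero scalar does not change $\B(\x,H_I)$, so we may assume that our given $\x$ lies in this set.

Let $\eta_1,\eta_2,\ldots$ be affine coordinates on $\g$ centered at $\x$. They generate the ideal sheaf $\fm$ of $\{\x\}\times\B$. Consider the monomials $\eta$ in these coordinates for which $\varphi(\eta\LL)\not\subseteq\fm$. The monomial $1$ is among them. There are only finitely many, because none is divisible by any $\eta_i^p$. Choose such a monomial $\eta$ of maximal degree, and define $\varphi'(s):=\varphi(\eta s)$.

By maximality, $\varphi'(\fm\LL)\subseteq\fm$. So $\varphi'$ induces a Steinberg map $\psi$ on $\{\x\}\times\B$, and $\psi\neq0$ by the choice of $\eta$. Let $\JJ_I$ be the ideal sheaf of $\YY_I$, where $I\subseteq I_*$. Lemma~\ref{raise} gives $\varphi'(\JJ_I\LL)\subseteq\JJ_I$. Hence $\psi$ is compatible with $(\JJ_I+\fm)/\fm$, which is the ideal sheaf of $\B(\x,H_I)$. The last assertion of the theorem follows from Lemma~\ref{radical}.
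\end{proof}

\section{Proofs of sufficiency in Theorem~\ref{main} and of Theorem~\ref{degen}}\label{degen.sec}

We return to $\C$ by the usual spreading out argument. Let $Y$ be a scheme of finite type over a finitely generated subring $R\subseteq\C$. The points of $\operatorname{Spec}R$ with geometrically reduced fiber form a constructible set \cite[9.7.7]{EGA}. So $Y_\C$ is reduced if the fibers over all closed points of a nonempty open subset are geometrically reduced.

Let $I\subseteq I_*$ and $\x\in\g$. Take $R$ to contain the coordinates of $\x$ in a Chevalley basis, and invert the small primes. Theorem~\ref{splitting} and Lemma~\ref{radical} then show that $\B(\x,H_I)$ is reduced. This proves sufficiency in Theorem~\ref{main}.

\begin{lemma}\label{closed}
Over $k$, the subschemes of $\B$ with a given Hilbert polynomial that are compatible with some nonzero Steinberg map form a closed $G$-stable subset of the Hilbert scheme.
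\end{lemma}

\begin{proof}
Stability under $G$ is clear. Fix an ample line bundle $\mathcal A$. For all large $r$, the subspaces
$$
H^0(\JJ\otimes\LL\otimes\mathcal A^{pr})\subseteq H^0(\LL\otimes\mathcal A^{pr})\quad\text{and}\quad H^0(\JJ\otimes\mathcal A^{r})\subseteq H^0(\mathcal A^{r})
$$
form subbundles as $\JJ$ ranges over the Hilbert scheme. A Steinberg map $\psi$ induces $p^{-1}$-linear maps $H^0(\LL\otimes\mathcal A^{pr})\to H^0(\mathcal A^r)$. It is compatible with $\JJ$ exactly when, for all large $r$, these maps carry the first subspace into the second. This is a closed condition on the pair $(\JJ,[\psi])$. Since $[\psi]$ ranges over a projective space, the projection to the Hilbert scheme is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degen}]
Let $\JJ$ be the ideal sheaf of $\B(\x,H_I)$, and let $Y$ be either $\B(\x,H_I)$ or one of its irreducible components. Since $\JJ$ is radical, the ideal sheaf of $Y$ has the form $(\JJ:\mathcal K)$. By Borel's fixed point theorem, the closure of the $G$-orbit of $Y$ in the Hilbert scheme contains a $B$-stable subscheme $Y_0$. Choose a flat family over a smooth connected curve whose special fiber is $Y_0$ and whose general fibers are translates of $Y$.

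Spread these data out over a ring $R$ as above. After shrinking $\operatorname{Spec}R$, the formation of $(\JJ:\mathcal K)$ commutes with passage to fibers, and each reduction of $Y_0$ lies in the orbit closure of the corresponding reduction of $Y$. By Theorem~\ref{splitting} and Lemma~\ref{radical}, the geometric fiber of $Y$ at any closed point is compatible with a nonzero Steinberg map. By Lemma~\ref{closed} so is that of $Y_0$, which is therefore reduced. Hence $Y_0$ is reduced. Being $B$-stable, it is a union of Schubert varieties.

If $Y$ is irreducible, it follows that the class of $Y$ is a sum of distinct Schubert classes. Every subvariety of a flag variety with this property is normal and Cohen--Macaulay, by \cite[Theorem 1]{Brion}.
\end{proof}

\section{Criteria for nonreducedness}\label{criteria.sec}

From now on the field is $\C$. We fix an ideal $I$, write $H=H_I$, and call $I$ \textit{defective} if $\B(\x,H)$ is nonreduced for some $\x$. The weights of $H$ are the elements $-u$ with $u\in(\Phi\setminus I)\cup\{0\}$.

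Our first lemma is a scheme-theoretic form of the reduction to Levi subgroups used in the construction of affine pavings, see \cite{Precup}.

\begin{lemma}\label{levi}
Let $\Phi'\subseteq\Phi$ be the subsystem spanned by a connected set of simple roots. If $I\cap\Phi'$ is defective for $\Phi'$, then $I$ is defective.
\end{lemma}

\begin{proof}
Let $L$ be the standard Levi subgroup with root system $\Phi'$, and let $LU_-$ be the corresponding opposite parabolic subgroup. Write $\fl$ and $\fu_-$ for the Lie algebras of $L$ and $U_-$. By hypothesis there is $\x\in\fl$ for which the scheme $Y=\{l\in L\mid l^{-1}\cdot\x\in H\}$ is nonreduced. Adding a general central element of $\fl$ to $\x$ does not change $Y$ and makes $\operatorname{ad}\x$ invertible on $\fu_-$. Induction along the central series of $U_-$ then shows that
$$
L\times U_-\to L\times\fu_-,\qquad (l,u)\mapsto\big(l,\ (lu)^{-1}\cdot\x-l^{-1}\cdot\x\big)
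$$
is an isomorphism. So the preimage of $\B(\x,H)$ under the smooth map $LU_-\to\B$ is isomorphic to $Y\times(H\cap\fu_-)$, which is nonreduced.
\end{proof}

\begin{lemma}\label{rankone}
Let $\gamma_0,\ldots,\gamma_r$ be pairwise strongly orthogonal roots, where $\gamma_0$ is long and positive and $\gamma_1,\ldots,\gamma_r\notin I$. Put
$$
n_i=\frac{2}{(\gamma_i,\gamma_i)},\qquad m=\sum_{i=0}^rn_i,\qquad\lambda=\frac12\sum_{i=0}^rn_i\gamma_i .
$$
If $\lambda$ is an integral weight and $2\lambda$ is not a sum of $m$ elements of $(\Phi\setminus I)\cup\{0\}$, then $I$ is defective.
\end{lemma}

\begin{proof}
Let $V$ be the irreducible representation with extreme weight $\lambda$, and let $v\neq0$ have weight $\lambda$. The product of the reflections in the $\gamma_i$ sends $\lambda$ to $-\lambda$. So $V$ has an invariant nondegenerate bilinear form $\langle\,,\rangle$, symmetric or skew, and $\mu:=\gamma_0-\lambda=-s_{\gamma_0}\lambda$ is an extreme weight.

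Let $O$ be the orbit of $\y_0:=e_{\gamma_0}+\sum_{i\geq1}e_{-\gamma_i}\in H$. This element lies in an $\mathfrak{sl}_2$-triple with neutral element $\gamma_0^\vee-\sum_{i\geq1}\gamma_i^\vee=2\mu$. By the Cauchy--Schwarz inequality, the largest eigenvalue of the neutral element on $V$ is $2(\mu,\mu)=m$, and it is attained only on the line of weight $\mu$. Thus $\y_0^m$ has rank one on $V$. It is nonzero on the line of weight $-\mu$ and kills all other weight spaces.

For $\y\in O$, the bilinear form $\langle\y^m\,\cdot\,,\cdot\,\rangle$ is symmetric or skew of rank one, so it is the square of a linear form. For $\y\in H$, the hypothesis on $2\lambda$ gives $\langle\y^mv,v\rangle=0$. Therefore $\y^mv=0$ at every closed point $\y$ of $O\cap H$.

Over $\C[t]/(t^2)$, conjugating $\y_0$ by $1+te_{-\gamma_0}$ gives the point $\y_t=\y_0-t\gamma_0^\vee$ of $O\cap H$. We have $\y_t^mv=-t\,\y_0^me_{-\gamma_0}v$. This is not zero, since $e_{-\gamma_0}v$ is a nonzero vector of weight $-\mu$. So $O\cap H$ is nonreduced.
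\end{proof}

\begin{lemma}\label{quartic}
Suppose $\Phi$ is simply laced. Let $\delta\in I$ and $\Psi:=\{u\in\Phi\setminus I\mid(u,\delta)=1\}$. If $\Psi$ contains three pairwise orthogonal roots but not four, then $I$ is defective.
\end{lemma}

\begin{proof}
We begin with two remarks, both checked by computing inner products. Four pairwise orthogonal roots having inner product $1$ with $\delta$ have sum $2\delta$. Conversely, if $w_1,w_2,w_3\in\Psi$ are pairwise orthogonal, then $2\delta-w_1-w_2-w_3$ is a root that completes them to such a quadruple, and by hypothesis it lies in $I$. Fix pairwise orthogonal $\gamma_1,\gamma_2,\gamma_3\in\Psi$, and let $\gamma_0\in I$ be their completion.

Suppose $2\delta=w_1+\cdots+w_4$ with $w_i\in(\Phi\setminus I)\cup\{0\}$. Since $\delta\in I$, we have $(w_i,\delta)\leq1$, so all $w_i$ lie in $\Psi$. Then $\sum_{j\neq i}(w_i,w_j)=0$ for each $i$. The $w_i$ are not pairwise orthogonal, so some $(w_i,w_j)$ is negative, and this forces $w_i+w_j=\delta$. Thus all $w_i$ lie in
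$$
\Psi':=\{u\in\Psi\mid\delta-u\in\Psi\}.
$$
If $\Psi'=\emptyset$, then Lemma~\ref{rankone} applies with $\lambda=\delta$ and $m=4$. So assume that $\Psi'$ consists of $r\geq1$ pairs $\{u^{(i)},\delta-u^{(i)}\}$, labeled so that $(u^{(1)},u^{(i)})=1$ for $i>1$.

We claim that $(u^{(i)},u^{(j)})=1$ for all $i\neq j$. Otherwise, for some $i,j>1$, the roots $w_1=\delta-u^{(1)}$, $w_2=u^{(i)}$, $w_3=u^{(j)}$ of $\Psi$ are pairwise orthogonal. So are the roots $\delta-w_1,\delta-w_2,\delta-w_3$ of $\Psi$. The completions of these two triples have the form $w$ and $\delta-w$, and both lie in $I$. Now $\nu=w+w_1-\delta$ is a root. If $\nu$ is negative then $\delta-w_1=w-\nu\in I$, and if $\nu$ is positive then $w_1=(\delta-w)+\nu\in I$. Both are impossible, which proves the claim. We may therefore identify $u^{(i)}$ with $\ep_0-\ep_i$ and $\delta$ with $\ep_0-\ep_{r+1}$ in a subalgebra $\mathfrak{sl}_{r+2}\subseteq\g$.

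Consider the quartic polynomial $P(\y):=\kappa((\operatorname{ad}\y)^4e_\delta,e_\delta)$. By the second paragraph, $P|_H$ involves only the coefficients of the $e_{-u}$ with $u\in\Psi'$, so it can be computed in $\mathfrak{sl}_{r+2}$. For the matrix $\y=\sum_{i=1}^r(a_iE_{i,0}+b_iE_{r+1,i})$ we have $\y^3=0$, and $P(\y)$ is a nonzero multiple of $\operatorname{tr}(\y^2e_\delta\y^2e_\delta)=(\sum a_ib_i)^2$. Hence $P|_H=Q^2$, where $Q$ is a nonzero quadratic form in these coefficients.

Let $O$ be the orbit of $\y_0:=e_{-\gamma_1}+e_{-\gamma_2}+e_{-\gamma_3}$, and put $\chi=\gamma_1+\gamma_2+\gamma_3$. Then $-\chi$ is a neutral element for $\y_0$. Since $|(u,\chi)|\leq\sqrt{12}<4$ for all roots $u$, we have $(\operatorname{ad}\y_0)^4=0$. So $P$ vanishes on $O$, and $Q^2=0$ on the scheme $O\cap H$. It remains to see that $Q\neq0$ there.

Grade $\g$ by $\delta$. Let $Z\subseteq O\cap\g(-1)$ be the orbit of $\y_0$ under the Levi subgroup with Lie algebra $\g(0)$. The conormal space to $Z$ in $\g(-1)$ at $\y_0$ is $\g^{\y_0}\cap\g(1)$. By $\mathfrak{sl}_2$-theory this lies in the span of the $e_u$ with $(u,\delta)=1$ and $(u,\chi)\leq0$. For such $u$ we have $(u,\chi)=2-(u,\gamma_0)$, so $u=\gamma_0$. Thus $Z$ has codimension at most one. Moreover,
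$$
P(\y_0+te_{-\gamma_0})=24t\,\kappa\big([e_{-\gamma_0},[e_{-\gamma_1},[e_{-\gamma_2},[e_{-\gamma_3},e_\delta]]]],e_\delta\big)
$$
is a nonzero multiple of $t$. So the hypersurface $P=0$ in $\g(-1)$ is smooth at $\y_0$ and coincides with $Z$ near $\y_0$. Consequently, near $\y_0$, the scheme $O\cap H$ contains the subscheme $Q^2=0$ of the vector space $H\cap\g(-1)$. The function $Q$ is nonzero in the local ring of that subscheme at $\y_0$.
\end{proof}

The last criterion finds a multiple component by counting dimensions. Write $\ii:=\bigoplus_{\gamma\in I}\g_\gamma$.

\begin{lemma}\label{multiple}
Let $\beta$ be a long root that is minimal in $I$. Grade $\g$ by $\beta$ and put $d=\dim(\ii\cap\g(1))$. Suppose that $\y\in H$ commutes with $e_\beta$ and $e_{-\beta}$, that $\g^\y\cap\ii=\g_\beta$, and that $\operatorname{ad}\y$ has rank $2d+1$ on $\g(1)$. Then $\B(\y,H)$ is nonreduced.
\end{lemma}

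\begin{proof}
Note that $\y\in\g(0)$, and that by duality $\operatorname{ad}\y$ also has rank $2d+1$ on $\g(-1)$. Let $Y\subseteq G$ be the preimage of $\B(\y,H)$. It is defined by the functions $f_\z(g)=\kappa(\y,g\cdot\z)$ with $\z\in\ii$. The differential of $f_\z$ vanishes at $g$ exactly when $[\y,g\cdot\z]=0$. So, with $N=\dim G-|I|$,
\begin{equation}\label{tangent}
\dim T_gY=N+\dim K_g,\qquad K_g:=\{\z\in\ii\mid[\y,g\cdot\z]=0\}.
\end{equation}
By hypothesis $K_1=\g_\beta$, so $\dim K_g\leq1$ for $g$ near $1$.

We first show that $Y$ has dimension $N$ at $1$. The functions $f_{e_\gamma}$ with $\gamma\in I\setminus\{\beta\}$ define a scheme $M$ that is smooth of dimension $N+1$ at $1$, with tangent space $[\y,\ii]^\perp$. This tangent space meets $\g(-1)$ in a subspace of codimension at most $d$. The remaining function $f_{e_\beta}$ has a critical point at $1$, with Hessian $\xi\mapsto\kappa(\y,[\xi,[\xi,e_\beta]])$. On $\g(-1)$ the Hessian is the quadratic form of the symmetric pairing $\kappa([\y,\xi],[\xi',e_\beta])$, which has rank $2d+1$. Such a form cannot vanish on a subspace of codimension at most $d$. So $f_{e_\beta}$ is not identically zero on $M$ near $1$, and $Y$ has dimension $N$ at $1$.

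Next let $Z=B\cdot e_\beta\subseteq\ii$. As $\beta$ is minimal in $I$, we have $[\fb,e_\beta]=\g_\beta\oplus(\ii\cap\g(1))$, so $\dim Z=d+1$. Let $C$ be the orbit of $e_\beta$ under the centralizer of $\y$ in $G$. Comparing
$$
[\g,e_\beta]=\g_\beta\oplus\g(1)\oplus\C\beta^\vee\quad\text{with}\quad[\g^\y,e_\beta]=\g_\beta\oplus[\g^\y\cap\g(-1),e_\beta]\oplus\C\beta^\vee,
$$
we see that $C$ has codimension $2d+1$ in $G\cdot e_\beta$. The action map $G\times Z\to G\cdot e_\beta$ is smooth, so
$$
\Sigma:=\{(g,\z)\in G\times Z\mid g\cdot\z\in C\}
$$
is smooth of dimension $\dim G-d$. For $(g,\z)\in\Sigma$ we have $\z\in K_g$. Hence $g^{-1}\cdot\y$ is orthogonal to the $(d+1)$-dimensional subspace $[\fb,\z]$ of $\ii$. The condition $g\in Y$ is therefore given on $\Sigma$, locally, by $|I|-d-1$ equations. The resulting locus has a component of dimension at least $N+1$ through $(1,e_\beta)$.

The fibers of this component over points $g$ near $1$ lie in $K_g$, so they have dimension at most one. Its image is thus dense in an $N$-dimensional component of $Y$. By \eqref{tangent}, $Y$ is singular at every point of the image, so $Y$ is nonreduced along that component.
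\end{proof}

\section{Proof of necessity in Theorem~\ref{main}}\label{necessity.sec}

Assume $I\not\subseteq I_*$. We show that $I$ is defective, one type at a time. Each case may use the cases before it through Lemma~\ref{levi}.

\subsection{Type $A_{n-1}$}\label{A.sec}
Let $r$ be the smallest height of a root in $I$, so that $r\leq n/2$. A root of height $r$ lies in a standard subsystem of type $A_{2r-1}$. By Lemma~\ref{levi} we may assume that $n=2r$ and $\ep_a-\ep_{a+r}\in I$. Take
$$
\gamma_0=\ep_1-\ep_{2r},\qquad\gamma_i=\ep_{i+1}-\ep_{i+r}\quad(1\leq i<r).
$$
The roots $\gamma_i$ with $i\geq1$ have height $r-1$, so they are not in $I$. In the notation of Lemma~\ref{rankone}, $m=r$ and $\lambda$ is the $r$-th fundamental weight. An expression of $2\lambda$ as a sum of at most $r$ roots $\ep_i-\ep_j$ matches the indices $1,\ldots,r$ bijectively with $r+1,\ldots,2r$. If no root of $I$ is used, the indices $1,\ldots,a$ have only the $a-1$ possible partners $r+1,\ldots,r+a-1$. So no such expression exists, and Lemma~\ref{rankone} shows that $I$ is defective.

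\begin{example}
The element produced here has $r$ Jordan blocks of size two. For $r=1$ we recover the nonreduced example in $\mathfrak{gl}_2(\C)$ given in \cite{EPS}. For $r=2$ we find that $\B(\x,H((2,4,4,4)))$ is nonreduced when $\x$ is nilpotent of Jordan type $(2,2)$.
\end{example}

By the case $A_1$ and Lemma~\ref{levi}, we may assume from now on that $I$ contains no simple root.

\subsection{Type $C_n$}
Since $I\neq\emptyset$, it contains $\theta=2\ep_1$. Lemma~\ref{rankone} applies with $\gamma_0=\theta$, $r=0$, $m=1$ and $\lambda=\ep_1$.

\subsection{Types $B_n$ $(n\geq3)$ and $D_n$ $(n\geq4)$}
Suppose first that $\ep_1\in I$ in type $B_n$, or that one of $\ep_1\pm\ep_n$ is in $I$ in type $D_n$. Then every expression of $2\ep_1$ as a sum of two roots uses a root of $I$. Lemma~\ref{rankone} applies with $\gamma_0=\ep_1+\ep_2$, $\gamma_1=\ep_1-\ep_2$ and $\lambda=\ep_1$.

Otherwise every root in $I$ has the form $\ep_i+\ep_j$ with $i<j$, and $j<n$ in type $D_n$. Since $I\not\subseteq I_*$, there is a root $\ep_a+\ep_b\in I$ with $a<b$ and $a+b=n+1$. Put $c=0$ in type $B_n$ and $c=1$ in type $D_n$. In the latter case $a\geq2$.

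Let $V$ be the natural representation. It has a weight basis $v_{\pm1},\ldots,v_{\pm n}$, together with $v_0$ in type $B_n$, where $v_{\pm i}$ has weight $\pm\ep_i$ and $\langle v_i,v_{-j}\rangle=\delta_{ij}$. Let $V_j$ be the span of $v_1,\ldots,v_j$. Every $\y\in H$ maps $V_a$ into $V_b^\perp$ and so induces a map
$$
\bar\y:V_a\to W:=V_b^\perp/V_b,\qquad\dim W=2a-1-c .
$$
The form on $W$ has rank at least $c+1$ on each $a$-dimensional subspace, and $\langle\y v,\y v'\rangle=-\langle\y^2v,v'\rangle$. Hence all $a\times a$ minors of $\bar\y$ vanish whenever $\y\in H$ and $\operatorname{rank}\y^2\leq c$.

For $v,w\in V$ let $v\wedge w\in\g$ be the map $z\mapsto\langle v,z\rangle w-\langle w,z\rangle v$. Put $f_a=v_b$ and $f_i=v_{b+i}$ for $1\leq i<a$, except that $f_{a-1}=v_n+v_{-n}$ in type $D_n$. Put $f_0=v_0$ in type $B_n$ and $f_0=v_n-v_{-n}$ in type $D_n$. Let $O$ be the orbit of
$$
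\y_0:=\sum_{i=1}^av_{-i}\wedge f_i .
$$
For $1\leq i\leq a$ we have $\y_0v_i=f_i$, $\y_0v_{-i}=0$ and $\y_0f_i=-\sum_{j=1}^a\langle f_j,f_i\rangle v_{-j}$. So $\operatorname{rank}\y_0^2\leq c$, and the minors above vanish at all closed points of $O\cap H$.

Over $\C[t]/(t^2)$, conjugating $\y_0$ by $1+t\,v_{-b}\wedge f_0$ gives $\y_t=\y_0+t\,v_{-a}\wedge f_0$. Our description of $I$ shows that $\y_t$ lies in $H$. The map $\bar\y_t$ sends $v_1,\ldots,v_a$ to $f_1,\ldots,f_{a-1},tf_0$. Since $f_0,\ldots,f_{a-1}$ are independent in $W$, some $a\times a$ minor of $\bar\y_t$ is nonzero. So $O\cap H$ is nonreduced.

\subsection{Type $G_2$}
There are three ideals to consider.
\begin{itemize}
\item If $I=\{32,31\}$, use Lemma~\ref{multiple} with $\beta=31$ and $\y=e_{-(\alpha_1+\alpha_2)}$. The roots of $\g(1)$ form a single $(\alpha_1+\alpha_2)$-string $32,\,21,\,10,\,-\alpha_2$. So $d=1$, the rank is $3$, and $\g^\y\cap\ii=\g_\beta$.
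\item If $I=\{32,31,21\}$, use Lemma~\ref{rankone} with $\gamma_0=31$ and $\gamma_1=11$. Here $\lambda=32$ and $m=4$. The height of $2\lambda$ is $10$, while roots outside $I$ have height at most $2$.
\item If $I=\{32,31,21,11\}$, use Lemma~\ref{rankone} with $\gamma_0=32$ and $\gamma_1=10$. Here $\lambda=31$ and $m=4$. The height of $2\lambda$ is $8$, while roots outside $I$ have height at most $1$.
\end{itemize}

\subsection{Type $F_4$}
The four highest roots are $\ep_1+\ep_2>\ep_1+\ep_3>\ep_1+\ep_4>\ep_1$, and all other roots lie below $\ep_1$. So $I$ contains the first three.

Suppose $\ep_1\notin I$. Take $\beta=\ep_1+\ep_4$ and $\y=e_{\ep_4-\ep_1}$. Then $d=2$ and $\g^\y\cap\ii=\g_\beta$. The roots $u$ of $\g(1)$ with $[\y,e_u]\neq0$ are $\ep_1\pm\ep_2$, $\ep_1\pm\ep_3$ and $\ep_1$. So the rank is $5$, and Lemma~\ref{multiple} applies.

Suppose $\ep_1\in I$. The root $\ep_1-\ep_2$ lies in the standard subsystem of type $C_3$, so by Lemma~\ref{levi} we may assume it is not in $I$. Every expression of $2\ep_1$ as a sum of two roots uses one of the four highest roots. Lemma~\ref{rankone} applies with $\gamma_0=\ep_1+\ep_2$ and $\gamma_1=\ep_1-\ep_2$.

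\subsection{Types $E_6$, $E_7$ and $E_8$}
We treat the three types in this order. The assertions about individual roots can be read from the tables in \cite{Bourbaki}. The Coxeter number $h$ is even, and the roots of height $h/2$ are the following.
$$
\begin{array}{c|cccc}
 & \beta_1&\beta_2&\beta_3&\beta_4\\ \hline
E_6&111210&011211&111111&\\
E_7&1122210&1122111&1112211&0112221\\
E_8&12232221&11233221&12233211&12243210
\end{array}
$$
They are pairwise orthogonal, and $(\beta_i,\theta)=1$ for $i\leq3$. Since $I\not\subseteq I_*$, at least one of them is in $I$. Let $\alpha$ be the simple root not orthogonal to $\theta$, and put $\delta=\theta-\alpha$. Then $\theta,\delta\in I$.

If $i_1,\ldots,i_r$ is a path in the Dynkin diagram, we write $[u;i_1,\ldots,i_r]$ for the set consisting of $u$, $u+\alpha_{i_1}$, \ldots, $u+\alpha_{i_1}+\cdots+\alpha_{i_r}$. We call such a set of roots a \textit{chain}. Any two members of a chain differ by a root, so they are not orthogonal.

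\medskip
\noindent\textit{Case 1: $\beta_1\in I$ or $\beta_2\in I$.} We apply Lemma~\ref{quartic} to $\delta$. The roots orthogonal to $\theta$ form a standard subsystem $\Phi'$ of type $A_5$, $D_6$ or $E_7$. Consider the following triples in $\Phi'$.
$$
\begin{array}{c|ccc}
E_6&101100&001110&000111\\
E_7&0011111&0111110&0112100\\
E_8&01122210&11122110&11221110
\end{array}
$$
In each triple the roots are pairwise orthogonal and have inner product $1$ with $\delta$. Their height is half the Coxeter number of $\Phi'$. By Lemma~\ref{levi} and the result for $\Phi'$, we may assume that none of them is in $I$. So $\Psi$ contains three pairwise orthogonal roots.

Suppose it contains four. Their sum is $2\delta$ and $(2\delta,\theta)=2$. As $\theta\in I$, at least two of them lie in
$$
J:=\{u\in\Phi\mid(u,\delta)=(u,\theta)=1\}.
$$
But the roots $u\in J$ with $u\not\geq\beta_1$ form a chain, and so do those with $u\not\geq\beta_2$.
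$$
\begin{array}{c|l|l|l}
 & J& u\not\geq\beta_1&u\not\geq\beta_2\\ \hline
E_6&u_2=1,\ u_4=2&[011210;6,5]&[011210;1,3]\\
E_7&u_1=1,\ u_3=2&[1122100;6,7]&[1122100;6,5,4,2]\\
E_8&u_8=1,\ u_7=2&[01122221;1,3,4,5,6]&[01122221;1,3,4,2]
\end{array}
$$
So $J\setminus I$ contains no two orthogonal roots, a contradiction. By Lemma~\ref{quartic}, $I$ is defective.

\medskip
\noindent\textit{Case 2: $\beta_1,\beta_2\notin I$ and $\beta_3\in I$.} We apply Lemma~\ref{quartic} to $\theta$. The root $2\theta-\beta_1-\beta_2-\beta_3$ equals $011110$, $1112110$ or $11232211$. It lies below $\beta_1$, so together with $\beta_1$ and $\beta_2$ it gives three pairwise orthogonal roots in $\Psi$.

Let $(i,j)$ be as in the table below. Every root $u$ with $(u,\theta)=1$ and $u\not\geq\beta_3$ satisfies $u_i+u_j\leq(\theta_i+\theta_j)/2$, and those attaining equality form two chains.
$$
\begin{array}{c|c|c|ll}
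 & (i,j)&(\theta_i+\theta_j)/2&\multicolumn{2}{c}{\text{roots attaining equality}}\\ \hline
E_6&(1,6)&1&[111100;5,4,3]&[010111;3,4,5]\\
E_7&(5,7)&2&[1112210;3,4,2]&[1011111;2,4,3]\\
E_8&(2,5)&4&[11233211;7,6]&[12232111;6,7]
\end{array}
$$
Four pairwise orthogonal roots in $\Psi$ would have sum $2\theta$, so all four would attain equality. Two of them would then lie in one chain, which is impossible. By Lemma~\ref{quartic}, $I$ is defective.

\medskip
This finishes type $E_6$. In the remaining cases $\beta_1,\beta_2,\beta_3\notin I$ and $\beta_4\in I$.

\medskip
\noindent\textit{Case 3: the remaining ideals in type $E_7$.} Take $(\gamma_0,\gamma_1,\gamma_2)=(\beta_4,\beta_2,\beta_3)$. Their sum $2\lambda=2346543$ is twice the seventh fundamental weight. In an expression of $2\lambda$ as a sum of at most three roots, some summand $u$ has $u_6=2$. Then $u\geq\beta_4$, so $u\in I$. Lemma~\ref{rankone} applies with $m=3$.

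\medskip
\noindent\textit{Case 4: the remaining ideals in type $E_8$.} The roots of height $14$ are $12233210$, $11233211$, $12232211$ and $11232221$. Each lies below $\beta_1$ or $\beta_3$. So $I\subseteq I_*\cup\{\beta_4\}$, and $\beta:=\beta_4$ is minimal in $I$. The root $\gamma=11222210$ is not in $I$ and is orthogonal to all four $\beta_i$. It satisfies
\begin{equation}\label{E8}
\beta+\beta_1+\beta_2+\gamma=2\delta,\qquad\chi:=\beta_1+\beta_2+\beta_3+\gamma=2\theta-\alpha_4-\alpha_8 .
\end{equation}
The element
$$
\y:=e_{-\beta_1}+e_{-\beta_2}+e_{-\beta_3}+e_{-\gamma}
$$
lies in $H$, commutes with $e_{\pm\beta}$, and has $-\chi$ as a neutral element. We check the other hypotheses of Lemma~\ref{multiple}.

Let $n_\pm$ be the number of positive roots $\nu$ with $(\nu,\beta)=\pm1$. Then $n_++n_-=56$ and $n_+-n_-+2=(2\rho,\beta)=30$. The roots of $\ii\cap\g(1)$ are the $\beta+\nu$ with $\nu$ positive and $(\nu,\beta)=-1$. So $d=n_-=14$.

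By $\mathfrak{sl}_2$-theory, $\dim(\g^\y\cap\g(1))$ is the number of roots $u$ of $\g(1)$ with $(u,\chi)\in\{0,1\}$. For each of the $56$ roots of $\g(1)$, \eqref{E8} gives
$$
(u,\chi)=(u,\beta_3)+2(u,\delta)-1 .
$$
The roots $\delta$ and $\beta-\delta$ give the values $\pm3$. The others fall into two sets of $27$, according as $(u,\delta)=1$ or $(u,\delta)=0$. Each set gives the weights of a minuscule representation of the subsystem of type $E_6$ orthogonal to $\beta$ and $\delta$. Since $\beta_3$ is a root of this subsystem, $(u,\beta_3)$ takes the values $1,0,-1$ on each set with multiplicities $6,15,6$. So $\dim(\g^\y\cap\g(1))=(15+6)+6=27$, and $\operatorname{ad}\y$ has rank $29=2d+1$ on $\g(1)$.

Finally, $\g^\y\cap\ii$ lies in the span of the $e_u$ with $u\in I$ and $(u,\chi)\leq0$. By \eqref{E8},
$$
(u,\chi)=2u_8-(u,\alpha_4)-(u,\alpha_8).
$$
The roots of height at least $15$ with $u_8=0$ are $\beta$, $\beta+\alpha_3$ and $\beta+\alpha_3+\alpha_1$. The last two have $(u,\alpha_4)=0$ and $(u,\chi)=1$. If $u\in I$ has $u_8\geq1$ and $(u,\chi)\leq0$, then $u_8=(u,\alpha_4)=(u,\alpha_8)=1$. In that case $u-\alpha_8$ is one of the three roots just listed and has inner product $1$ with $\alpha_4$, so $u=\beta+\alpha_8$. Since $(\beta+\alpha_8,\beta_3)=1$, we have $[\y,e_{\beta+\alpha_8}]\neq0$. Hence $\g^\y\cap\ii=\g_\beta$.

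Lemma~\ref{multiple} now shows that $I$ is defective. This completes the proof of Theorem~\ref{main}. \qed

\end{document}
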